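\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Semi-classical $\beta$-ensembles at rational $\beta$]
{Orthogonal polynomials and $N$-recurrences for semi-classical
$\beta$-ensembles at every rational $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta=2p/q$ be any positive rational number. Let $w$ be a weight on the
line or the circle with an arbitrary polynomial potential and any number of
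algebraic singularities and jumps. We show that the $N$-particle
$\beta$-ensemble with weight $w$ is governed by the ordinary orthogonal
polynomials for $w^q$ of degrees near $pN$. There is a vector of averages, of
length independent of $N$ and with the partition function as its first entry,
which satisfies a linear recurrence in $N$ and a linear differential system in
the singular points and the coefficients of the potential. The coefficients of
both are built from these polynomials. As an application, the joint counting
statistics of the Sine$_\beta$ and Airy$_\beta$ processes in any number of
intervals satisfy linear systems of finite rank over the corresponding
$\beta=2$ transcendents, and all correlation functions of Sine$_\beta$ are
holonomic.
\end{abstract}

\maketitle

\section{Introduction}

Forrester and Witte \cite{FW1,FW2} showed how the $U(N)$ average of a
semi-classical weight can be computed by a recurrence in $N$. For three singular
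points they identified this recurrence as the discrete fifth Painlev\'e
equation. With a polynomial potential $V$ of degree $d$ allowed, the weights in
question are
\begin{equation}\label{wgt}
 w(z)=c(z)\,e^{-V(z)}\prod_{j=1}^m(z-z_j)^{\rho_j},
\end{equation}
where $c$ is constant between consecutive singular points on the contour. The
same averages make sense for the log-gas at any inverse temperature $\beta>0$.
On the line or the circle they take the form
\begin{equation}\label{ZN}
 Z_N=\int_{x_1\prec\dots\prec x_N}\prod_{l=1}^Nw(x_l)
     \prod_{j<k}(x_k-x_j)^\beta\,dx_1\cdots dx_N ,
\end{equation}
where $\prec$ is the order along the contour.

The case $\beta=2$ is solvable because $Z_N=h_{N-1}Z_{N-1}$, where the $h_n$ are
the squared norms of the monic orthogonal polynomials, and these polynomials are
controlled by an isomonodromic system whose size does not depend on $N$. For
$\beta=1,4$, Widom \cite{Wi} showed that the same theory applies up to a
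correction of rank independent of $N$; see also \cite{AFNM}. For other $\beta$
the lack of an orthogonal polynomial method is a basic obstacle. It is singled
out in \cite{GIKM}, in connection with a problem of Deift.

Here we give such a method for every rational $\beta$ and for weights
\eqref{wgt} with arbitrary $m$ and $d$. Write $\beta=2p/q$ with $p,q$ coprime,
and let $\pi_n,h_n$ be the monic orthogonal polynomials and squared norms for the
weight $w^q$. Our main result, Theorem~\ref{main}, provides a vector $\bZ_N$ of
averages, with first entry $Z_N$ and of an explicit length independent of $N$,
such that
\begin{equation}\label{intro}
 \bZ_N=h_{n_0}\,C\,\bZ_{N-q},\qquad \partial\bZ_N=B^{\partial}\,\bZ_N .
\end{equation}
Here $n_0-pN$ is constant, and $\partial$ is the derivative in any singular point
or any coefficient of $V$. The matrices $C$ and $B^\partial$ are given by fixed
formulae in the leading coefficients of a bounded number of the $\pi_n$. Thus the
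passage from $\beta=2$ to a rational $\beta$ requires no new nonlinear equation.
The discrete Painlev\'e and Garnier systems of \cite{FW1,FW2} are supplemented
only by a linear system of fixed size.

Because \eqref{intro} is uniform in $N$, it has consequences for the scaling
limits. For $\beta=2$ the counting statistics in several intervals are described
by the systems of Jimbo, Miwa, M\^ori and Sato \cite{JMMS} and of Tracy and Widom
\cite{TW}. Theorem~\ref{limit} states that for rational $\beta$ the counting
statistics of Sine$_\beta$ and Airy$_\beta$, in any number of intervals, satisfy
linear systems of finite rank with coefficients taken from those $\beta=2$
solutions. These statistics determine the two point processes completely.

For general $\beta$, integration by parts gives linear differential systems for
\eqref{ZN} whose size grows with $N$. For three singular points the size is $N+1$
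\cite{FR}. Results independent of $N$ were obtained by Rumanov \cite{Ru1,Ru2}
for the largest eigenvalue. Starting from an equation of Bloemendal and Vir\'ag
\cite{BV}, he found Lax pairs for even $\beta$, and for $\beta=6$ a linear system
with Painlev\'e~II coefficients. This was pursued in \cite{GIKM,Li,IP}. That
approach rests on an evolution equation in a single deformation variable, whereas
our concern is with arbitrarily many. In conformal field theory, isomonodromic
descriptions are known at the central charges $1$ and $-2$ \cite{ILT,BS}, which
correspond to $\beta=2$ and $\beta=1,4$.

Our local construction comes from conformal field theory. The observable of
Section~3 is a screened vertex operator of the kind in \cite{Fe,MY}.
Lemma~\ref{loop} is an elementary form of the Frobenius homomorphism of the
extended $W$-algebras \cite{FGST,TsW}, and the finiteness argument of Section~4
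is suggested by the $C_2$-cofiniteness of those algebras \cite{TsW}. No result
from that theory is assumed.

Section~2 sets up the averages and recalls the $\beta=2$ theory. In Section~3 we
prove that a certain $\beta$-ensemble average is a quasi-orthogonal polynomial
for $w^q$. The equations \eqref{intro} are deduced in Section~4, and the
applications to Sine$_\beta$ and Airy$_\beta$ occupy Section~5.

\section{Semi-classical Formalism}

\subsection{Averages and loop equations}

Throughout, $\kappa=\beta/2=p/q$. Let $\Gamma$ be the real line or the unit
circle, and let $z_1,\dots,z_m$ be distinct complex numbers. Let
$V=\sum_{k=1}^dt_kz^k$ with $t_d\ne0$, or $V=0$ and $d=0$. Put
\[
 w_0(z)=e^{-V(z)}\prod_{j=1}^m(z-z_j)^{\rho_j},\qquad
 S(z)=\prod_{j=1}^m(z-z_j),\qquad g=m+d-2 .
\]
The $z_j$ lying on $\Gamma$ cut it into arcs, and for these points we assume
$\Re\rho_j\ge0$. On each arc, $w$ is a constant multiple, possibly zero, of a
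branch of $w_0$. On an unbounded arc we require either $w=0$, or $d\ge1$ and
$\liminf|x|^{-d}\Re V(x)>0$. The circle is traversed anticlockwise starting from
$z_1$. We may assume $z_1\in\Gamma$, since a point with exponent zero can be
added.

For a symmetric function $f$, let $\av f_N$ be the integral \eqref{ZN} with $f$
inserted. It is not normalised. On the circle, with $x_l=e^{i\theta_l}$, we take
$\arg(x_k-x_j)=(\pi+\theta_j+\theta_k)/2$. Hence for
\begin{equation}\label{circ}
 w(x)=x^{-\kappa(N-1)-1}v(x)
\end{equation}
the integral $Z_N$ is a constant multiple of the average of $\prod v(x_l)$ over
the circular ensemble C$\beta$E$_N$. The origin is then one of the $z_j$.

The ordered integral is unchanged when $\Gamma$ is deformed through simple paths,
with the singular points fixed and no singularity crossed. This is Stokes'
theorem: the faces $x_l=x_{l+1}$ contribute nothing because $\beta>0$. Moving
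$\Gamma$ with the $z_j$ shows that the averages are locally analytic in the
\emph{parameters} $z_j,t_k$.

Let $\Lambda=\CC[s_1,s_2,\dots]$, graded by $\deg s_k=k$. Inside an average,
$s_k$ stands for $\sum_lx_l^k$, and $s_0$ for the number of variables. For a
polynomial $\nu$, the substitution $x\mapsto x+\varepsilon\nu(x)$ gives
\begin{equation}\label{loopeq}
 \sum_j\nu(z_j)\frac{\partial}{\partial z_j}\av f_N=\av{\cL_\nu f}_N ,
\end{equation}
where
\begin{multline*}
 \cL_\nu f=\sum_l\frac{\partial}{\partial x_l}\big(\nu(x_l)f\big)
 +f\Big[-\sum_l\nu(x_l)V'(x_l)
 +\sum_{l,j}\rho_j\frac{\nu(x_l)-\nu(z_j)}{x_l-z_j}\\
 +\beta\sum_{l<k}\frac{\nu(x_l)-\nu(x_k)}{x_l-x_k}\Big].
\end{multline*}
Written in power sums, $\cL_\nu$ is an operator on $\Lambda$ which raises the
degree by at most $\deg\nu+d-1$. Define
\[
 \lambda=-d\,t_d,\quad\hbar=0\quad(d\ge1);\qquad
 \lambda=\beta N+\sum_j\rho_j,\quad\hbar=1/\lambda\quad(d=0).
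\]
Below, $O(\hbar)$ denotes a polynomial in $\hbar$ without constant term whose
coefficients do not depend on $N$, the $\rho_j$ or the parameters.

\begin{lemma}\label{Tk}
Let $\lambda\neq0$. For each $k\ge1$ there are an operator $T_k$ on $\Lambda$ and
a vector field $\delta_k$ in the parameters such that
$\av{T_kf}_N=\delta_k\av f_N$, with $\delta_k=0$ for $k>g$. The operator $T_k$
raises the degree by at most $k$, and its part of degree $k$ is $s_k+O(\hbar)$.
\end{lemma}

\begin{proof}
For $k\le d-2$ take $T_k=s_k$ and $\delta_k=-\partial/\partial t_k$. Otherwise
take $T_k=\lambda^{-1}\cL_\nu$ with $\nu$ monic of degree $k+1-d$. If $k\le g$
let $\nu$ be a power of $x$. If $k>g$ then $\deg\nu\ge m$, and we let $\nu$ be
$S$ times a power of $x$, so that the left side of \eqref{loopeq} vanishes. For
$d\ge1$ the part of $\cL_\nu$ of degree $k$ is $\lambda s_k$. For $d=0$ it is
\[
 \lambda s_k+(1-\kappa)(k+1)s_k+\kappa\sum_{i=1}^{k-1}s_is_{k-i}
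 +\sum_{i\ge1}i\,s_{k+i}\frac{\partial}{\partial s_i}. \qedhere
\]
\end{proof}

\subsection{Orthogonal polynomials for $w^q$}

Let $I_n=\det[\int_\Gamma x^{j+k}w^q\,dx]_{0\le j,k<n}$. This is the integral
\eqref{ZN} with $n$ particles, $\beta=2$ and weight $w^q$. When $I_n\ne0$ there
is a unique polynomial
\[
 \pi_n(z)=\sum_j\pi_{n,j}z^{n-j},\qquad \pi_{n,0}=1,\qquad
 \int_\Gamma z^j\pi_nw^q\,dz=h_n\delta_{j,n}\quad(0\le j\le n),
\]
and $h_n=I_{n+1}/I_n$. In the case \eqref{circ}, $I_n$ is a constant multiple of
the Toeplitz determinant with symbol $z^{n-p(N-1)-q}v^q$. Then $\pi_n$ is the
monic bi-orthogonal polynomial of \cite{FW1} for that symbol.

With $\epsilon_n(z)=\int_\Gamma\pi_n(x)w(x)^q(z-x)^{-1}dx$ and
$\sigma_3=\operatorname{diag}(1,-1)$, set
\[
 Y_n=\begin{pmatrix}\pi_n&\epsilon_n/h_{n-1}\\
 \pi_{n-1}&\epsilon_{n-1}/h_{n-1}\end{pmatrix}w_0^{q\sigma_3/2},
 \qquad \frac{dY_n}{dz}=A_nY_n .
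\]
We recall some standard facts \cite{JMU,Ma,BEH,FW1}, which are needed only in
Section~5. The matrix $A_n$ is traceless and rational. Its finite poles are
simple and lie at the $z_j$, and the residue $A_{n,j}$ at $z_j$ has eigenvalues
$\pm q\rho_j/2$. The following are rational functions of the parameters and the
coefficients of $A_n$, of degrees bounded independently of $n$:
\begin{enumerate}
\item[(a)] $\pi_{n,j}$ for fixed $j$, by the formal solution at infinity;
\item[(b)] the coefficients of $A_{n\pm1}$, by the three-term recurrence;
\item[(c)] the derivatives of the coefficients of $A_n$ in the parameters, by the
equations of isomonodromic deformation.
\end{enumerate}
The relevant $I_n$ are assumed nonzero here, and for $d=0$ the number
$|2n+q\sum\rho_j|$ is assumed large. The map in (b) is the discrete Painlev\'e or
Garnier system.

\section{Quasi-orthogonality at Rational $\beta$}

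\subsection{A local observable}

Put
\[
 \ell=(q-1)(2p-1),\qquad \ell^*=(p-1)(2q-1),\qquad L=\max(\ell,\ell^*).
\]
For $f$ holomorphic and nonzero near $z$, define
\begin{equation}\label{J}
 J[f](z)=\mathbb E\prod_{k=1}^{q-1}y_k^{1-2p}\,\frac{f(z+y_k)}{f(z)} ,
\end{equation}
where $y_k=re^{i\varphi_k}$, $r$ is small, and the angles are distributed as
C$\beta$E$_{q-1}$. For $q=1$ we have $J=1$. By rotation invariance $J[f]$ does
not depend on $r$. It is a polynomial in the derivatives $(\log f)^{(i)}(z)$,
$i\ge1$, homogeneous of weight $\ell$ when the $i$th derivative has weight $i$.

The coefficient of $((\log f)')^\ell$ in $J[f]$ is
\[
 J_0=\frac1{\ell!}\,\mathbb E\Big[\Big(\sum_ky_k\Big)^\ell\prod_ky_k^{1-2p}\Big]>0 .
\]
Indeed $(\sum y_k)^\ell$ is a combination with positive coefficients of all the
Jack polynomials of degree $\ell$. These are orthogonal for the C$\beta$E, and
$\prod y_k^{2p-1}$ is one of them \cite[Ch.~12]{Fo2}.

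\begin{lemma}\label{loop}
Let $f$ be holomorphic in a disc with centre $z$, continuous on its closure, and
nonzero at $z$. Traverse the boundary circle once anticlockwise from a point
$y_0$, and for $n\ge1$ put
\[
 K_n[f]=\int_{y_1\prec\dots\prec y_n}\prod_{j<k}(y_k-y_j)^\beta
 \prod_{k=1}^n\frac{f(y_k)}{(z-y_k)^p}\;
 J\Big[f\prod_{k=1}^n(\,\cdot-y_k)^\beta\Big](z)\,dy_1\cdots dy_n .
\]
Then $K_n[f]=0$ for $n\ne q$, and $K_q[f]=f(z)^qJ^*[f](z)$. Here $J^*$ is a
polynomial in the derivatives of $\log f$, homogeneous of weight $\ell^*$, which
depends only on $p$ and $q$.
\end{lemma}

\begin{proof}
Take $z=0$, and let $\zeta=e^{2\pi i\kappa}$, a primitive $q$th root of unity.

First let $q>1$ and $n=1$. Call the integration variable $y_q$, and let the
radius in \eqref{J} increase to that of the disc. The integrand then contains the
factors
\[
 (1-y_k/y_q)^\beta=|1-y_k/y_q|^\beta e^{i\kappa(\psi_k-\pi)},\qquad k<q,
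\]
where $\psi_k\in(0,2\pi)$ is $\varphi_k-\varphi_q$ reduced modulo $2\pi$. So
$K_1$ is the integral over $(0,2\pi)^q$ of a symmetric function of
$\varphi_1,\dots,\varphi_q$ multiplied by
$e^{ip\varphi_q}\prod_{k<q}e^{i\kappa\psi_k}$. If $\varphi_q$ exceeds exactly $j$
of the other angles, this multiplier equals
$\zeta^je^{i\kappa(\varphi_1+\dots+\varphi_q)}$. Symmetrising produces the factor
$1+\zeta+\dots+\zeta^{q-1}=0$. Hence $K_1=0$.

Next let $q\nmid n$. Fix $y_1\prec\dots\prec y_{n-1}$ on the circle, and apply
the previous case to $f\prod_{k<n}(y_k-\cdot\,)^\beta$, with a branch holomorphic
in the disc. Each time the remaining variable passes one of the $y_k$, the ratio
of this branch to the branch in the ordered integral is multiplied by
$\zeta^{-1}$. Integrating over $y_1,\dots,y_{n-1}$ gives
$(1+\zeta^{-1}+\dots+\zeta^{1-n})K_n=0$. Hence $K_n=0$.

Finally let $q\mid n$. By scaling and uniform approximation we may assume that
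$f=1+\sum_{i\ge1}f_iy^i$ is a polynomial. Give $f_i$ weight $i$, and let
$K_{n,\omega}$ be the part of $K_n$ of weight $\omega\ge0$. Its integrand,
including the differentials, is homogeneous in the $y_k$ of degree
$\omega-\omega_n$, where
\[
 \omega_n=\ell+pn-n-\kappa n(n-1).
\]
We claim that $K_{n,\omega}=0$ unless $\omega=\omega_n$. For $q=1$ this is clear,
since the integrand is single-valued and symmetric, and $n!\,K_n$ is an iterated
contour integral. For $q>1$, apply the operator
$\Omega\mapsto\sum_k\partial(y_k\Omega)/\partial y_k$ to the integrand. By
Euler's identity, $\sum_\omega(\omega-\omega_n)K_{n,\omega}$ is the sum of the
boundary terms at $y_1=y_0$ and $y_n=y_0$. Each of these is a multiple of
$K_{n-1}[f\,(\,\cdot-y_0)^\beta]$, which vanishes because $q\nmid n-1$. Separating
the weights proves the claim.

Now $\omega_q=\ell+p-q=\ell^*$. For $j\ge2$,
\[
 \omega_{jq}=\ell-j\big(pq(j-1)-p+q\big)\le1-3q<0 ,
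\]
so $K_{jq}=0$. The integrand of $K_{q,\ell^*}$ has degree zero, so its integral
depends neither on the radius nor on $y_0$.
\end{proof}

\subsection{The moments of a quasi-orthogonal polynomial}

Define the rational functions
\begin{align*}
 \Phi(z)&=\prod_{l=1}^{N}(z-x_l)^{-p}\;
          J\Big[w_0\prod_{l=1}^{N}(\,\cdot-x_l)^\beta\Big](z),\\
 \Phi^*(z)&=\prod_{l=1}^{N-q}(z-x_l)^{p}\;
          J^*\Big[w_0\prod_{l=1}^{N-q}(\,\cdot-x_l)^\beta\Big](z),
\end{align*}
and the integers
\begin{equation}\label{M}
 n_0=pN-mL-(d-1)\ell-1,\qquad M=2mL+(d-1)(\ell+\ell^*)-pq+2 .
\end{equation}
Since $\ell+\ell^*\ge pq-1$, we have $M\ge1$ whenever $g\ge0$. The $i$th
logarithmic derivative occurring in $J$ or $J^*$ is $O(z^{i(d-1)})$ at infinity.
There are therefore expansions
\begin{equation}\label{mu}
 S^L\Phi=\sum_{k\ge0}\mu_k\,z^{-n_0-1-k},\qquad
 S^L\Phi^*=\sum_{k\ge0}\mu^*_k\,z^{n_0+M-1-k} .
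\end{equation}
Here $\mu_k,\mu_k^*\in\Lambda$ have degree at most $k$, and their coefficients
are polynomials in $N$, the $\rho_j$ and the parameters. Put $\mu_k=0$ for $k<0$.

\begin{proposition}\label{quasi}
Let $N\ge q$ and $n_0\ge0$, and define
\[
 P(z)=\sum_{k=0}^{n_0+M-1}\av{\mu_k^*}_{N-q}\,z^{n_0+M-1-k}.
\]
Then
\begin{equation}\label{moments}
 \int_\Gamma z^jP(z)w(z)^q\,dz=-2\pi i\,\av{\mu_{j-n_0}}_N\qquad(j\ge0).
\end{equation}
In particular $P$ is a linear combination of the $M$ polynomials
$\pi_{n_0},\dots,\pi_{n_0+M-1}$, if the corresponding $I_n$ are nonzero.
\end{proposition}

\begin{proof}
Both sides of \eqref{moments} are analytic in the exponents of the points
$z_j\in\Gamma$ for $\Re\rho_j>-1/q$. So we may assume $\Re\rho_j\ge p$ for these
points. Off $\Gamma$ put $F=\av{\Phi}_N$ and $G=\av{\Phi^*}_{N-q}$. Write $F_+$
and $F_-$ for $F$ on the left and right of $\Gamma$.

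Each of $F_\pm$ continues analytically through the interior of an arc, by pushing
the contour ahead of $z$. Let $z$ lie slightly to the right of an arc on which
$w\ne0$, and let $y_0$ be the nearest point of $\Gamma$. The contour for $F_+(z)$
can be shrunk onto the path which follows $\Gamma$ up to $y_0$, goes once
anticlockwise round the circle with centre $z$ through $y_0$, and then continues
along $\Gamma$. Dominated convergence justifies the passage to this limiting
path.

Split the integral according to the number $n$ of variables on the small circle.
With the other variables $x_l$ fixed, those on the circle contribute
$\prod(z-x_l)^{-p}K_n[f]$, where $f$ is $w$ times a branch of
$\prod(\pm(\,\cdot-x_l))^\beta$. Since $\beta q=2p$,
\[
 f(z)^q=w(z)^q\prod_l(z-x_l)^{2p}
\]
whatever the signs and branches. By Lemma~\ref{loop} only $n=0$ and $n=q$
contribute, and so
\begin{equation}\label{jump}
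 F_+-F_-=w^qG
\end{equation}
just to the right of the arc.

To the left of the arc the same argument applies to $F_-$, with a clockwise
circle. Reversing the circle multiplies $K_q$ by
$(-1)^qe^{\pi i\beta q(q-1)/2}=(-1)^{q+p(q-1)}$. This equals $-1$, because $p$
and $q$ are not both even. Thus \eqref{jump} holds on both sides, and $G$ is
holomorphic across the arc. On an arc where $w=0$ these statements are trivial.

Now let $z$ approach $z_j\in\Gamma$ from one side of $\Gamma$. Bend the two
adjacent arcs to the other side, so that they leave $z_j$ at a positive angle to
$\Gamma$. On the new contour $|z-x|$ is at least a constant times
$\max(|z-z_j|,|x-z_j|)$. As $\Re\rho_j\ge p$, this gives
\[
 F(z)=O(|z-z_j|^{-\ell}),\qquad G(z)=O(|z-z_j|^{-\ell^*}).
\]
For $z_j\notin\Gamma$ the same bounds are immediate. At infinity the expansions
\eqref{mu} may be averaged term by term. For an unbounded contour the results are
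asymptotic expansions, uniform in each closed half-plane, as one sees by moving
the tails of the contour to $\operatorname{Im}x=\mp1$.

It follows that $S^LG$ is entire and equals $P$. Also $S^LF$ is holomorphic off
$\Gamma$ and locally bounded, with jump $Pw^q$. Cauchy's theorem for $z^jS^LF$ on
the two sides of $\Gamma$ gives \eqref{moments}.
\end{proof}

\subsection{Leading terms}

Define $H_k\in\Lambda$ by
\begin{equation}\label{Hk}
 \sum_{k\ge0}H_ky^k=\exp\Big(p\sum_{i\ge1}\frac{s_iy^i}{i}\Big).
\end{equation}

\begin{lemma}\label{top}
The part of degree $k$ of $\mu_k/(J_0\lambda^\ell)$ is $H_k+O(\hbar)$.
\end{lemma}

\begin{proof}
We have $\prod(z-x_l)^{-p}=z^{-pN}\sum H_kz^{-k}$. For $d\ge1$ the factor $J$ in
$\Phi$ begins with $J_0\lambda^\ell z^{(d-1)\ell}$. Each $s_i$ in it is
accompanied by a relative factor $O(z^{-i-d})$, and so does not affect the part
of top degree. For $d=0$ the part of top degree is found by replacing the
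logarithmic derivative with $\lambda/z+\beta\sum_{i\ge1}s_iz^{-i-1}$. Then $J$ is
$J_0\lambda^\ell z^{-\ell}$ plus terms of lower degree in $\lambda$.
\end{proof}

\section{Recurrences and Differential Systems of Fixed Size}

\subsection{The main theorem}

From now on $g\ge1$, and $p,q,m,d$ are fixed. By a \emph{universal expression} we
mean a fixed polynomial in finitely many of the quantities $\pi_{pN+i,j}$ and
their derivatives in the parameters. Its coefficients are rational functions of
$N$, the $\rho_j$ and the parameters, whose denominators are products of
differences $z_i-z_j$ and polynomials in $\lambda$ (powers of $\lambda$ if
$d\ge1$). The formula is the same for all $N$ and all values of the constants on
the arcs.

We call $N$ \emph{admissible} if two conditions hold. First, $N$ exceeds a
constant depending only on $p,q,m,d$, and so does $|\lambda|$ when $d=0$.
Secondly, $I_n\ne0$ for the boundedly many indices $n=pN+i$ that occur. The
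second condition is automatic for a nonzero weight $w\ge0$ on the line.

\begin{theorem}\label{main}
Let $\beta=2p/q$, let $n_0$ and $M$ be as in \eqref{M}, and put
\[
 R=\binom{M+g-1}{g}.
\]
There are monomials $b_1=1,b_2,\dots,b_R$ in $s_1,\dots,s_g$, independent of $N$,
such that for admissible $N$ the vector $\bZ_N=(\av{b_i}_N)_{i=1}^R$ has the
following properties.
\begin{enumerate}
\item[(i)] For each $f\in\Lambda$, the average $\av f_N$ is a linear combination
of the entries of $\bZ_N$ with universal coefficients. When $d=0$, the number
$|\lambda|$ must here also be large in terms of $\deg f$.
\item[(ii)] For each $\partial\in\{\partial/\partial z_j,\partial/\partial t_k\}$
we have $\partial\bZ_N=B^\partial\bZ_N$, where $B^\partial$ has universal entries.
\item[(iii)] We have $\bZ_N=h_{n_0}C\,\bZ_{N-q}$, where $C$ has universal entries.
\end{enumerate}
\end{theorem}

\begin{proof}
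For $k\ge M$ the polynomial $\pi_{n_0+k}$ is orthogonal to $P$. By
\eqref{moments},
\begin{equation}\label{rel}
 \av{Q_k}_N=0,\qquad
 Q_k:=\frac1{J_0\lambda^\ell}\sum_{j=0}^k\pi_{n_0+k,j}\,\mu_{k-j}.
\end{equation}
We use only the $g$ relations with $M\le k<M+g$. By Lemma~\ref{top} the top part
of $Q_k$ is $H_k+O(\hbar)$.

On elements of $\Lambda$ with universal coefficients define
$\nabla_k=T_k+\delta_k$, where $\delta_k$ differentiates the coefficients. Then
$\av{\nabla_kf}_N=\delta_k\av f_N$. Hence the elements
\begin{equation}\label{null}
 \nabla_{k_1}\cdots\nabla_{k_r}Q_k\quad(r\ge0,\ M\le k<M+g),\qquad
 T_kf\quad(k>g)
\end{equation}
have average zero, where $f$ is any monomial. By Lemma~\ref{Tk}, their top parts
at $\hbar=0$ span the ideal
\[
 \mathcal I=(H_M,\dots,H_{M+g-1},\,s_{g+1},s_{g+2},\dots).
\]

We claim that $\dim\Lambda/\mathcal I=R$. Setting $s_k=0$ for $k>g$ in
\eqref{Hk} gives
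\[
 kH_k=p\sum_{i=1}^gs_iH_{k-i}.
\]
At a common zero of $H_M,\dots,H_{M+g-1}$ in $\CC^g$, all later $H_k$ therefore
vanish. The exponential in \eqref{Hk} is then a polynomial in $y$, which forces
$s_1=\dots=s_g=0$. So these $g$ homogeneous polynomials form a regular sequence
in $\CC[s_1,\dots,s_g]$. The Hilbert series of $\Lambda/\mathcal I$ is
\[
 \prod_{i=1}^g\frac{1-y^{M+i-1}}{1-y^i},
\]
a polynomial of degree $g(M-1)$ with value $R$ at $y=1$. This proves the claim.
Let $b_1=1,b_2,\dots,b_R$ be a monomial basis of the quotient.

In each degree choose elements of \eqref{null} whose top parts at $\hbar=0$,
together with the $b_i$ of that degree, form a basis of that graded piece of
$\Lambda$. The determinant of this family is a polynomial in $\hbar$ which is
nonzero at $0$. So the family remains a basis for small $\hbar$. Any $f$ is then
a combination of the $b_i$, of elements \eqref{null}, and of terms of lower
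degree, all with universal coefficients. Induction on the degree proves (i).

Choose $\nu$ in \eqref{loopeq} of degree $m-1$, equal to $1$ at $z_j$ and to $0$
at the other singular points. This writes $\partial\av{b_i}_N/\partial z_j$ as
the average of an element of degree at most $gM$. Also
$\partial\av{b_i}_N/\partial t_k=-\av{s_kb_i}_N$. Thus (ii) follows from (i).

For (iii), let $\gamma_i$ be the coefficient of $\pi_{n_0}$ when $z^{n_0+i}$ is
reduced successively by $\pi_{n_0+i},\dots,\pi_{n_0}$. It comes from inverting a
unitriangular matrix, so it is universal. Integrating $P$ against
$\pi_{n_0}w^q$ and using \eqref{moments} gives
\begin{equation}\label{step}
 \mu_0Z_N=-\frac{h_{n_0}}{2\pi i}\sum_{i=0}^{M-1}\gamma_i\,
 \av{\mu^*_{M-1-i}}_{N-q},\qquad \mu_0=J_0\lambda^\ell(1+O(\hbar)).
\end{equation}
By (i), $Z_N$ is $h_{n_0}$ times a universal linear form in $\bZ_{N-q}$.

It remains to treat the other entries. The elements
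$\nabla_{k_1}\cdots\nabla_{k_r}1$ have top parts
$s_{k_1}\cdots s_{k_r}+O(\hbar)$ and averages
$\delta_{k_1}\cdots\delta_{k_r}Z_N$. Hence each $\av{b_i}_N$ is a universal
combination of derivatives of $Z_N$. These are computed from \eqref{step} and
(ii), provided that $\partial\log h_{n_0}$ is universal. To see that it is, apply
(ii) with $p=q=1$ to the weight $w^q$. In that case $M=R=1$, so
$\partial\log I_n$ is universal, and $h_n=I_{n+1}/I_n$.
\end{proof}

\subsection{A fixed symbol on the circle}

The weight \eqref{circ} depends on $N$. To keep the symbol $v$ fixed, as in
\cite{FW2}, one must pass from $N-q$ particles with weight
$w=x^{-\kappa(N-q-1)-1}v$ to $N$ particles with weight $x^{-p}w$.

\begin{corollary}
Let $w$ be as just defined, with $v$ fixed, and let $N$ be large and admissible.
Then $\bZ_N[x^{-p}w]=(-1)^{pN}\widetilde C\,\bZ_{N-q}[w]$. The entries of
$\widetilde C$ are linear combinations, with universal coefficients, of the
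quantities
\[
 e_n=\int_\Gamma x^{\ell-L-1}\pi_nw^q\,dx\qquad(n_0\le n<n_0+M)
\]
and their derivatives in the parameters, the origin being held fixed.
\end{corollary}

\begin{proof}
By the proof of Proposition~\ref{quasi}, $S^LF$ is the Cauchy transform of
$Pw^q$. Let $\rho$ be the exponent of $w$ at the origin. The coefficient of
$z^{L-\ell}$ at $z=0$ gives
\[
 (-1)^{pN}S'(0)^L\,J[z^\rho](1)\,Z_N[x^{-p}w]
 =\frac1{2\pi i}\int_\Gamma x^{\ell-L-1}Pw^q\,dx .
\]
This extends to $\Re\rho_j\ge0$ by analyticity. The factor
$J[z^\rho](1)=J_0\rho^\ell+\cdots$ is nonzero for large $N$, and we allow it as a
further denominator. The coefficients of $P$ in the basis
$\pi_{n_0},\dots,\pi_{n_0+M-1}$ are determined by its $M$ leading coefficients.
So they are universal linear forms in $\bZ_{N-q}[w]$. The other entries of
$\bZ_N[x^{-p}w]$ follow by differentiation as above. A derivative in the position
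of the singularity at the origin can be exchanged for derivatives in the other
parameters, by translating the variables.
\end{proof}

\subsection{Two remarks}

Formula \eqref{step} also holds for $g=0$, where it can be checked directly. Take
$\beta=2/q$ and $w=e^{-x^2/2}$. Then $M=1$ and $n_0=N-q$, so $Z_N/Z_{N-q}$ is a
constant times $(N-q)!\,q^{-N}$. Mehta's integral gives this ratio as a constant
times $\prod_{j=N-q+1}^N\Gamma(j/q)$. The two agree by the Gauss multiplication
formula.

We do not claim that $R$ is minimal. In the multi-cut regime the large $N$
behaviour of $Z_N$ involves theta functions of genus $g$, and this suggests that
the least possible size of a universal system is $(pq)^g$. We have not proved
this.

\section{Applications to Random Matrix Limits}

\subsection{Counting statistics in several intervals}

Let $a_1<\dots<a_r$ and $a_{r+1}=\infty$, and let $\mathcal N_j$ be the number of
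points of a process in $(a_j,a_{j+1})$. For $c\in[0,1]^g$ put
\[
 E_\beta(a;c)=\mathbb E\prod_{j=1}^gc_j^{\mathcal N_j}.
\]
We consider two cases, and write $c^q=(c_1^q,\dots,c_g^q)$.

In the \emph{bulk}, $g=r-1\ge1$ and the process is Sine$_\beta$ with density
$1/2\pi$. It is the limit of the points $N\theta_l$ of C$\beta$E$_N$
\cite{KS,VV,Na}. Here we set $\tau(a;c)=E_2(pa;c^q)$.

At the \emph{edge}, $g=r\ge1$ and the process is Airy$_\beta$. It is the limit of
the points $N^{1/6}(x_l-2\sqrt N)$ for the weight $e^{-\beta x^2/4}$ \cite{RRV}.
Here we set $\tau(a;c)=E_2(p^{2/3}a;c^q)$.

Thus $\tau$ is a Fredholm determinant of the sine or Airy kernel, the
$\tau$-function of \cite{JMMS} or \cite{TW}. Write
$\partial_j=\partial/\partial a_j$.

\begin{theorem}\label{limit}
Let $\beta=2p/q$. In both cases, for each $j=1,\dots,r$ there is an equation
\begin{equation}\label{ode}
 \sum_{k=0}^{k_j}U_{j,k}\,\partial_j^kE_\beta=0 .
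\end{equation}
The $U_{j,k}$ are polynomials with constant coefficients in $a_1,\dots,a_r$ and
the first and second $a$-derivatives of $\log\tau$. The leading coefficient
$U_{j,k_j}$ is not identically zero as a function of $(a,c)$. The equations hold
for every $c$, in the sense of distributions on $a_1<\dots<a_r$. Where the
leading coefficients do not vanish, $E_\beta$ is analytic in $a$, and all its
$a$-derivatives are linear combinations of finitely many of them, with
coefficients rational in $a$ and the $a$-derivatives of $\log\tau$.
\end{theorem}

\begin{proof}
\emph{Finite models.} In the bulk take \eqref{circ}, with $v$ equal to $c_j$
between $z_j=e^{ia_j/N}$ and $z_{j+1}$ for $j<r$, and to $1$ on the remaining
arc. Then $m=r+1$, $d=0$ and $\lambda=\kappa(N+1)-1$. Put $n=p(N-1)+q$. At the
edge take $V=\beta x^2/4$, with the corresponding jumps at
$z_j=2\sqrt N+N^{-1/6}a_j$. Then $m=r$ and $d=2$. Put $n=pN$.

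In both cases $m+d-2$ is the number $g$ above. No Hankel determinant vanishes
identically in $(a,c)$. At the edge this follows from positivity. In the bulk,
the coefficient of the highest power of $c_1$ is the determinant for the single
arc from $z_1$ to $z_2$, which is nonzero when that arc is short.

Let $E^{(N)}$ and $\tau^{(N)}$ be $Z_N$ and $I_n$ divided by their values at
$c=(1,\dots,1)$. Then $E^{(N)}\to E_\beta$ boundedly for almost every $a$, and
hence as distributions. The function $\tau^{(N)}$ is the same generating function
for CUE$_n$ or GUE$_n$, with $c$ replaced by $c^q$. By the classical convergence
of the kernels, $\tau^{(N)}\to\tau$ locally uniformly with all $a$-derivatives.
Also $\tau>0$.

\emph{Algebraic independence.} Let $X$ be the list of $2g$ functions
\begin{align*}
 &\partial_j\log\tau,\quad\partial_1\partial_j\log\tau\quad(2\le j\le r)
 &&\text{in the bulk},\\
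 &\partial_j\log\tau,\quad\partial_j^2\log\tau\quad(1\le j\le r)
 &&\text{at the edge}.
\end{align*}
We show that these functions of $(a,c)$ are algebraically independent over
$\CC(a)$. Let $\eta_j=c_j^q-c_{j-1}^q$, with $c_0=1$, and with $c_r=1$ in the
bulk. Let $\mathsf K$ be the rescaled sine or Airy kernel. The trace expansion of
the determinant gives
\begin{align*}
 \partial_j\log\tau&=-\eta_j\mathsf K(a_j,a_j)+O(|\eta|^2),\\
 \partial_i\partial_j\log\tau&=-\eta_i\eta_j\mathsf K(a_i,a_j)^2+O(|\eta|^3)
 \qquad(i\ne j).
\end{align*}
Replace the second derivatives in $X$ by the ratios
\[
 \frac{\partial_1\partial_j\log\tau}{\partial_1\log\tau\;\partial_j\log\tau}
 \quad\text{(bulk)},\qquad
 \frac{\partial_j^2\log\tau}{\partial_j\log\tau}\quad\text{(edge)}.
\]
This does not change the field generated, since
$\sum_{j=1}^r\partial_j\log\tau=0$ in the bulk.

As $\eta\to0$ along a generic ray, the ratios tend to
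$-\mathsf K(a_1,a_j)^2/\mathsf K(0,0)^2$ and $\partial_j\log\mathsf K(a_j,a_j)$
respectively. Each limit is a function of one variable, $a_j-a_1$ or $a_j$, with
infinitely many zeros. So these $g$ limits are algebraically independent over
$\CC(a)$. Given a polynomial relation, take its homogeneous part of lowest degree
in the first derivatives and let $\eta\to0$. The $g$ numbers $\eta_j$ which occur
are arbitrary, so each coefficient of that part vanishes at the limiting ratios.
The part is therefore zero, and there is no relation.

\emph{Uniformity in $N$.} Fix a non-principal ultrafilter on the values of $N$.
Let $\mathbb F$ be the ultraproduct of the fields of quotients of real-analytic
functions of $(a,c)$, and let $\Bbbk\subset\mathbb F$ be the ultrapower of $\CC$.
This serves only to keep track of degrees. A nonzero polynomial over $\Bbbk$ is a
sequence of complex polynomials of bounded degree. Dividing each by its largest
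coefficient and passing to the limit yields a nonzero complex polynomial, which
we call its normalised limit.

Put $\alpha_j=-iN(z_j-1)$ in the bulk and $\alpha_j=a_j$ at the edge. Then
$\alpha_j\to a_j$ with all derivatives, and
$\Bbbk(\alpha)=\Bbbk(z_1,\dots,z_r)$. Let $\cK\subset\mathbb F$ be generated over
$\Bbbk(\alpha)$ by the coefficients of $A_n$. By (a)--(c) of Section~2.2, $\cK$
is closed under the $\partial_j$ and contains all universal expressions. By
Theorem~\ref{main}, the derivatives of $(E^{(N)})$ span a $\cK$-space of
dimension at most $R$. By the case $\beta=2$ of that theorem, $\cK$ contains the
list $X^*$ formed from $(\tau^{(N)})$ as $X$ is formed from $\tau$. The list
$X^*$ is algebraically independent over $\Bbbk(\alpha)$, since the normalised
limit of a relation would be a relation for $X$.

On the other hand $\cK$ has transcendence degree at most $2g$ over
$\Bbbk(\alpha)$. The residues $A_{n,1},\dots,A_{n,r}$ at the jumps are nilpotent,
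so they lie on an irreducible variety of dimension $2r$. They determine $A_n$, by
the expansion of $Y_n$ at infinity. At the edge the polynomial part of $A_n$ is
\[
 \begin{pmatrix}-pz/2& n-\sum_j(A_{n,j})_{11}\\ -p& pz/2\end{pmatrix},
\]
and $2r=2g$. In the bulk the residue at the origin is
$\frac n2\sigma_3-\sum_jA_{n,j}$, and
\[
 \det\Big(\frac n2\sigma_3-\sum_jA_{n,j}\Big)=-\frac{n^2}4,\qquad
 \sum_jz_j(A_{n,j})_{21}=n-1 .
\]
The first equation defines a proper hypersurface, each component of which is
invariant under conjugation by diagonal matrices. The second cannot hold
identically on such a component. The dimension is thus at most $2r-2=2g$.

\emph{Conclusion.} It follows that $\cK$ is a finite extension of
$\Bbbk(\alpha,X^*)$. For fixed $j$, the derivatives $(\partial_j^kE^{(N)})$ with
$k\ge0$ are therefore linearly dependent over $\Bbbk[\alpha,X^*]$. Take the
normalised limit of such a relation. The coefficients converge with all
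derivatives and $E^{(N)}$ converges as a distribution, so we obtain \eqref{ode}.
Its coefficients are not all identically zero, by the independence of $X$.

Where the leading coefficients do not vanish, the mixed derivatives of $E_\beta$
of order less than $k_j$ in each $a_j$ satisfy a closed first-order system in all
the variables, with analytic coefficients. This gives the last assertions.
\end{proof}

\begin{remark}
For $c$ in a proper analytic subset, all coefficients of \eqref{ode} might vanish
identically in $a$. Approach such a $c$ along a generic segment, divide by the
lowest power of the distance, and use the continuity of $E_\beta$ in $c$. This
gives a nontrivial equation for every $c\in[0,1]^g$, with coefficients that may
also involve $c$-derivatives of $\log\tau$. The orders $k_j$ are not made
explicit by the proof.
\end{remark}

\subsection{Correlation functions}

For correlation functions the $\beta=2$ data drop out. Integral formulae are
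known for even $\beta$ \cite{Fo1}, and for the two-point function at rational
$\beta$ \cite{Ha}. The following statement covers all orders.

\begin{corollary}
Let $\beta$ be rational and $r\ge2$. On $a_1<\dots<a_r$, the $r$-point
correlation function of Sine$_\beta$ satisfies in each variable a nontrivial
linear differential equation with coefficients in $\CC[a_1,\dots,a_r]$.
\end{corollary}

\begin{proof}
The $r$-point function of C$\beta$E$_{N+r}$ is a constant times
$\prod_{i<j}|z_i-z_j|^\beta Z_N$, with the weight \eqref{circ} and
$v=\prod_j|x-z_j|^\beta$. After removing the factor $\prod z_j^{-\kappa}$, this
weight has the form \eqref{wgt}. Moreover
\[
 w^q=\text{const}\cdot x^{-n}\prod_j(x-z_j)^{2p},\qquad n=p(N+r-1)+q ,
\]
on the whole circle. So the left side of \eqref{moments} vanishes for $j\ge n$.
Thus $\av{\mu_k}_N=0$ for $k\ge n-n_0$, and $n-n_0$ is a positive integer
independent of $N$.

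Use these relations in place of \eqref{rel} in the proof of
Theorem~\ref{main}(i) and (ii). The vector fields $\delta_k$ fix the origin, so
the proof applies. The result is a system with rational coefficients, whose size
and degree are independent of $N$. Hence the $r$-point function satisfies in each
variable an equation of bounded order, with polynomial coefficients of bounded
degree.

By H\"older's inequality, the C$\beta$E average of
$\prod_{j,l}|x_l-z_j|^\beta$ is at most that of $\prod_l|x_l-1|^{r\beta}$. The
Morris integral \cite[Ch.~4]{Fo2} then shows that the scaled correlation
functions of every order are locally bounded, uniformly in $N$. They therefore
converge as distributions to those of Sine$_\beta$. Taking normalised limits as
in Theorem~\ref{limit} completes the proof.
\end{proof}

\end{document}
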